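\documentclass[12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{kam}{KAM theorem}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\begin{frontmatter}

\title{Algebraic Escape and Divergent Mean Escape Time\\ in the Open Gravitational Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the escape through two holes of half-width $h$ in a circular billiard under uniform gravity. Simulations have placed the onset of large islands near the energy $E=1$, and have described the survival probability $P(n)$ by an exponential plus a plateau $\Gamma$, with a collapse under $n\to nh^z$ and $z=0.815$ at $E=1.3$. We prove that KAM islands exist at all but finitely many energies above $E_c=(4+\sqrt{17})/8\approx1.0154$, and we find the exact high-energy asymptotics of $\Gamma$. For every $E>5/4$ the only possible small-hole exponent is $z=1$, and the decay is not exponential: $P(n)-\Gamma\ge c/(nh)$ up to times exponentially long in $1/h$. The mean escape time $\bar\tau$ is therefore at least of order $h^{-2}$. For a fixed hole we prove $P(n)-\Gamma\ge n^{-1}(\log n)^{-1-o(1)}$ and $\bar\tau=\infty$. This holds for a set of hole sizes of positive measure at all but finitely many $E>E_c$, and that set fills asymptotically all hole sizes as $E\to\infty$. The slow orbits drift along exponentially thin resonances.
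\end{abstract}

\end{frontmatter}

\section{Introduction}

A billiard with a hole gives direct access to transport in a Hamiltonian system, since the way an ensemble leaks out reflects the structure of the closed phase space \cite{APT}. Strong chaos usually produces exponential decay. Algebraic decay has been derived for the circle \cite{BD} and the stadium \cite{DG}, where it is carried by continuous families of parabolic periodic orbits. A typical mixed system has no such families. Its power laws are attributed to stickiness near Kolmogorov--Arnold--Moser (KAM) curves, on the evidence of simulations and Markov models \cite{CS,MO,AFM}.

Gravity turns the circular billiard into a system of this kind. Da Costa, Dettmann and Leonel \cite{CDL} found the stability threshold of its vertical orbit and observed a stable period-four orbit below that threshold. Haerter et al.\ \cite{H} opened two holes of half-width $h$ and studied the escape numerically, using scaling methods developed for other billiards \cite{Hansen,Sales}. They reported a transition to a mixed phase space near $E=1$, which they associated with the particle reaching the top of the table. They fitted the survival probability by
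\begin{equation}\label{fit}
P(n)\propto e^{-\kappa n}+\Gamma,\qquad \kappa\propto h^z,
\end{equation}
with $z=0.815\pm0.032$ at $E=1.3$. They also found that the mean escape time $\bar\tau$, computed with a cutoff of $10^6$ collisions, decreases at high energy.

Our aim is to find out what these quantities do in the limits of long time, small holes and high energy. We obtain four results.
\begin{enumerate}
\item Islands exist at all but finitely many $E>E_c=(4+\sqrt{17})/8$. The value $E_c\approx1.0154$ is the exact stability threshold of the period-four orbit (Theorem~\ref{islands}).
\item For each $h$, the plateau is asymptotic to an explicit constant divided by $E$ (Theorem~\ref{plateau}).
\item For every $E>5/4$, which includes $E=1.3$, a small-hole collapse requires $z=1$. Its master curve has a tail of at least $c/t$, and $\bar\tau\ge c/h^2$ (Theorem~\ref{small}).
\item For a fixed hole whose edge touches a typical KAM curve, $P(n)-\Gamma\ge n^{-1}(\log n)^{-1-o(1)}$ and $\bar\tau=\infty$. At high energy this is the case for most holes (Theorem~\ref{fixed}).
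\end{enumerate}

The last two results replace Eq.~\eqref{fit}. We know of no earlier proof of such tails for a given analytic billiard that does not rest on a family of parabolic orbits. The proofs adapt the resonance picture of Bunimovich and Dettmann \cite{BD} to a non-integrable map. They use the known fact that resonances near an analytic invariant curve are exponentially thin \cite{MacKay,FL,MRT}. We prove the version we need with a counterterm, in the manner of R\"ussmann's translated curves \cite{Ru}.

Section 2 sets up the mapping and two of its limits. Section 3 treats the islands and the plateau. Section 4 treats the survival probability and the escape time, and Section 5 gives the conclusions.

\section{The Model and the mapping}

As in Ref.~\cite{H}, a particle of unit mass moves in the unit disc with $g=1/2$ and energy $E=V^2/2+g(Y+1)$. We rescale time so that gravity equals one. The speed at height $Y$ is then given by
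\[
V^2=2(H-Y),\qquad H=2E-1 .
\]
A collision is described by its position $\mathbf r=(X,Y)=(\cos\theta,\sin\theta)$ and the angle $\alpha\in(0,\pi)$ between the outgoing velocity and the tangent. We write $W=V\cos\alpha$ and $u=V\sin\alpha$, and $V_Y$ for the vertical velocity. The flight time $t$ is the first positive root of
\begin{equation}\label{cubic}
-2u+(V^2-Y)\,t-V_Y\,t^2+t^3/4=0 .
\end{equation}
The action of a flight is
\begin{equation}\label{action}
\mathcal A(\theta,\theta',t)=\frac{|\mathbf r'-\mathbf r|^2}{2t}-\frac{t\,(Y+Y')}{2}-\frac{t^3}{24}+Ht .
\end{equation}
The collision map $T$ is determined by $\partial_t\mathcal A=0$, $W=-\partial_\theta\mathcal A$ and $W'=\partial_{\theta'}\mathcal A$. It preserves the area $d\theta\,dW=V\sin\alpha\,d\theta\,d\alpha$, and it is analytic away from tangential collisions.

The holes are the arcs within distance $h\in(0,\pi/2)$ of $\theta=0$ and $\theta=\pi$. Let $\tau$ be the least $n\ge0$ for which collision $n$ lies in a hole. Initial conditions are uniform in $(\theta,\alpha)$ over the accessible boundary, and
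\[
P(n)=\Prob(\tau>n),\qquad \Gamma=\Prob(\tau=\infty),\qquad \bar\tau=\langle\tau\mid\tau<\infty\rangle .
\]
Thus $\bar\tau$ counts only particles that do escape. Since $V\sin\alpha$ is bounded, the probability of a set is at least a constant times its area. Below, $c$ and $C$ are positive constants that may change from line to line.

We first consider nearly tangential motion. If $E>5/4$, then $N=V^2-Y=2H-3Y$ is positive on the whole circle. By Eq.~\eqref{cubic}, the map extends analytically across $u=0$, with
\[
t=2u/N+O(u^2),\qquad \theta'=\theta+2Vu/N+O(u^2),\qquad u'=u+O(u^2).
\]
Following Lazutkin \cite{Laz}, set $dx=KN^{2/3}V^{-1}d\theta$ and $y=2KN^{-1/3}u$, with $K$ chosen so that $x\in\T=\mathbb R/\mathbb Z$. Then $x'=x+y+O(y^2)$ and $y'=y+k(x)y^2+O(y^3)$, and the area is a constant times $y(1+O(y^2))\,dx\,dy$. Its invariance gives $(1+ky)(1+2ky)=1+O(y^2)$. Hence $k=0$, and
\begin{equation}\label{laz}
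x'=x+y+O(y^2),\qquad y'=y+O(y^3).
\end{equation}
The estimates are uniform as $E\to\infty$. The region $\alpha\approx\pi$ is the mirror image of this one.

We next consider high energy. Divide velocities by $\sqrt{2H}$, so that gravity becomes $\varepsilon=1/(4E-2)$ and $V^2=1-2\varepsilon Y$. The rescaled tangential velocity $L$ is the angular momentum. Since $\dot L=-\varepsilon X$ and $X$ is linear in time,
\[
L'-L=-\varepsilon t\,(X+X')/2 .
\]
Put $L=\varepsilon\ell$ with $\ell$ bounded. Then $t=2+O(\varepsilon)$, and gravity lowers the arrival point by $2\varepsilon+O(\varepsilon^2)$. This gives
\[
\theta'=\theta+\pi+2\varepsilon(\cos\theta-\ell)+O(\varepsilon^2),\qquad
\ell'=\ell-2\varepsilon(\cos\theta-\ell)\sin\theta+O(\varepsilon^2).
\]
After two collisions,
\begin{equation}\label{pend}
\theta''=\theta-4\varepsilon\ell+O(\varepsilon^2),\qquad
\ell''=\ell-4\varepsilon\sin\theta\cos\theta+O(\varepsilon^2).
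\end{equation}
So $T^2$ is a small time step of a pendulum with first integral $\mathcal E=\ell^2+\cos^2\theta$ and centers at $\theta=\pm\pi/2$.

Invariant curves are supplied by Moser's small twist theorem \cite{Moser}, in the form with regular dependence on the frequency \cite{Poschel,Shang}.

\begin{kam}
Let $F$ be a family of exact area-preserving real-analytic maps
\begin{equation}\label{twist}
x'=x+\omega_0+\delta\,\Omega(I)+o(\delta),\qquad I'=I+o(\delta)\qquad(\delta\to0),
\end{equation}
uniformly on a fixed complex neighborhood of $\T\times[I_1,I_2]$, with $\Omega'\neq0$. Let $\varsigma>0$. For all small $\delta$ there are $\gamma>0$ and a compact set $\mathcal K\subset[I_1,I_2]$, with complement of measure at most $\varsigma$, such that the following holds for $a\in\mathcal K$.

The frequency $\omega(a)=\omega_0+\delta\Omega(a)$ satisfies $|q\omega-p|\ge\gamma q^{-2}$ for all integers $p$ and $q\ge1$. There is an embedded circle with $F(K_a(\xi))=K_a(\xi+\omega(a))$. On a complex strip of fixed width, $K_a(\xi)-(\xi,a)$ is holomorphic, bounded by $\varsigma$, and $\varsigma$-Lipschitz in $a$.
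\end{kam}

We apply it in three settings. In each, the annulus surrounds a disc on which the map preserves area, or borders on an invariant boundary, so the map is exact.
\begin{itemize}
\item[(A)] For $E>5/4$, take $F=T$ in Eq.~\eqref{laz}, with the area coordinate $I=\frac12(y/\delta)^2(1+O(y^2))\in[1,2]$. Then $\Omega(I)=\sqrt{2I}$.
\item[(B)] For an elliptic orbit of period $m$, with no resonance of order at most four and with nonzero first Birkhoff coefficient (twist), take $F=T^m$. In Birkhoff coordinates with action $\delta I$, $I\in[1,2]$, the function $\Omega$ is linear and the errors are $O(\delta^{3/2})$.
\item[(C)] For large $E$, take $F=T^2$ and $\delta=\varepsilon$. Use action-angle variables on any compact annulus of librations of Eq.~\eqref{pend}. The period of a pendulum has positive derivative with respect to the action, so $\Omega'\ne0$.
\end{itemize}

\section{KAM Islands and Trapped Orbits}

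Two explicit periodic orbits account for trapping throughout the range $E>E_c$. Define
\[
E_c=\frac{4+\sqrt{17}}8,\qquad h_*(E)=\arcsin\min\Big\{1,\;2E-\frac54\Big\}.
\]

\begin{theorem}\label{islands}
For all but finitely many $E>E_c$ there is an elliptic periodic orbit as in {\rm(B)} whose least distance along the boundary from the hole centers is $h_*(E)$. In particular, $\Gamma>0$ for every $h<h_*(E)$.
\end{theorem}

\begin{proof}
Consider a flight from $(\sin\psi,-\cos\psi)$ to $(\sin\beta,\cos\beta)$. Its action is
\[
\mathcal A=\frac{1+\cos(\beta+\psi)}t-\frac t2(\cos\beta-\cos\psi)-\frac{t^3}{24}+Ht .
\]
We look for flights that start at the bottom, $\psi=0$, and arrive along the normal, $\mathcal A_\beta=0$. The particle then retraces its path and continues along the mirror image. Since $\mathcal A_\beta=\sin\beta\,(t/2-1/t)$, either $\beta=0$ or $t=\sqrt2$.

Let $S(\psi,\beta)$ be the action with $t$ eliminated. Its second derivatives are $S_{ij}=\mathcal A_{ij}-\mathcal A_{it}\mathcal A_{jt}/\mathcal A_{tt}$. Small displacements of successive collisions obey
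\[
S_{\psi\beta}(\psi_{n-1}+\psi_{n+1})+2S_{\beta\beta}\beta_n=0,\qquad
S_{\psi\beta}(\beta_{n}+\beta_{n+2})+2S_{\psi\psi}\psi_{n+1}=0 .
\]
Eliminating the $\beta_n$ gives $\psi_{j+2}+\psi_{j-2}=(4\Lambda-2)\psi_j$, where $\Lambda=S_{\psi\psi}S_{\beta\beta}/S_{\psi\beta}^2$. The motion is therefore elliptic when $0<\Lambda<1$ (compare Ref.~\cite{Dullin}).

\emph{The vertical orbit.} For $\beta=0$ we have $H=2/t^2+t^2/8$ with $0<t<2$, and
\[
S_{\psi\psi}=-\frac1t-\frac t2,\qquad S_{\beta\beta}=-\frac1t+\frac t2,\qquad S_{\psi\beta}=-\frac1t,\qquad \Lambda=1-\frac{t^4}4 .
\]
The orbit is elliptic for $t<\sqrt2$, that is, for $E>9/8$. This threshold is due to Ref.~\cite{CDL}.

\emph{The period-four orbit.} For $t=\sqrt2$ put $\chi=\cos\beta\in(0,1)$. The condition $\mathcal A_t=0$ gives $H=\chi+1/4$, so $\chi=2E-5/4$. Traced backward from the upper point $\mathbf r'$, the arc is $(1-s)\mathbf r'-(0,s^2)$ with $0<s<1$. Its distance from the origin is at most $1-s+s^2<1$, so it is a true flight. We have
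\begin{gather*}
\mathcal A_{\beta\beta}=0,\qquad \mathcal A_{\psi\psi}=-\frac{1+\chi}{\sqrt2},\qquad \mathcal A_{\psi\beta}=-\frac\chi{\sqrt2},\\
\mathcal A_{\beta t}=2\mathcal A_{\psi t}=\sin\beta,\qquad \mathcal A_{tt}=\frac{1+2\chi}{2\sqrt2}.
\end{gather*}
Hence
\[
(S_{\psi\psi},S_{\psi\beta},S_{\beta\beta})=-\frac{\big((1+\chi)(2+\chi),\;2+\chi,\;4(1-\chi^2)\big)}{\sqrt2\,(1+2\chi)},
\]
and
\[
\Lambda=\frac{4(1-\chi)(1+\chi)^2}{2+\chi},\qquad
1-\Lambda=\frac{(2\chi+1)(2\chi^2+\chi-2)}{2+\chi}.
\]
Thus $0<\Lambda<1$ exactly when $(\sqrt{17}-1)/4<\chi<1$, that is, when $E_c<E<9/8$. The upper collisions lie at distance $\arcsin\chi=h_*$ from the hole centers.

\emph{The twist.} On each branch $\Lambda$ is a nonconstant algebraic function of $E$, so resonances of order at most four occur at finitely many energies. For the period-four orbit we use $G=M\circ T^2$, where $M$ is the mirror symmetry, so that $G^2=T^4$. The Taylor coefficients of the return map are analytic and algebraic in $E$. The twist is therefore an algebraic function, meromorphic along the branch, and it suffices to show that it does not vanish identically.

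Suppose an analytic family has the form $\mathrm{id}+\epsilon Z+O(\epsilon^2)$, where the vector field $Z$ has a nondegenerate center. At the nearby fixed point, the logarithm of the cubic Taylor polynomial of the map is $\epsilon Z+O(\epsilon^2)$. So the twist of the map is $\epsilon$ times the twist of $Z$, up to $O(\epsilon^2)$. For $\ddot{\mathsf x}=-U'(\mathsf x)$, the latter is a nonzero multiple of $3U''U''''-5(U''')^2$ at the center. In Eq.~\eqref{pend} we have $U=\frac12\sin^2\mathsf x$, and this expression equals $-12$. That settles the vertical orbit.

For the other branch put $\epsilon^2=9/8-E$, and expand $G$ about the top of the vertical orbit in the coordinates $(\beta,W)$. Mirror symmetry makes $G$ odd. Reversibility makes the diagonal entries of its linear part equal. Their value is $t^4/2-1=1+c\epsilon^2+O(\epsilon^4)$ with $c>0$. Eliminating the bottom collision gives a generating function with mixed derivative $-S_{\psi\beta}^2/(2S_{\psi\psi})$, which is finite and nonzero. So the entry $b=\partial\beta'/\partial W$ is nonzero at $\epsilon=0$. The determinant is one, so the remaining entry is $b_1\epsilon^2+O(\epsilon^4)$ with $bb_1>0$. With $\beta=\epsilon\mathsf x$ and $W=\epsilon^2\mathsf y$,
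\[
G(\mathsf x,\mathsf y)=(\mathsf x,\mathsf y)+\epsilon\,(b\mathsf y,\;b_1\mathsf x+b_3\mathsf x^3)+O(\epsilon^2).
\]
The period-four orbit has $\cos\beta=1-2\epsilon^2$. It is a fixed point of $G$ that tends to $(2,0)$, which forces $b_3=-b_1/4$. Up to a positive factor, $U=-\mathsf x^2/2+\mathsf x^4/16$. At $\mathsf x=2$ the twist expression is $9-45\neq0$.

Finally, (B) gives invariant curves arbitrarily close to the orbit. For $h<h_*$ they bound invariant discs that miss the holes.
\end{proof}

The threshold $E_c$ lies slightly above $1$. This agrees with Ref.~\cite{H}, where no plateau is seen at $E=1.0$ and large islands appear just beyond it. These islands come from a bifurcation at $E_c$ that is distinct from the event of reaching the top at $E=1$.

At high energy the plateau can be determined exactly to leading order.

\begin{theorem}\label{plateau}
For each $h\in(0,\pi/2)$, as $E\to\infty$,
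\[
\Gamma=\frac{\mathbf E(\cos h)-\sin^2h\;\mathbf K(\cos h)+o(1)}{\pi^2E},
\]
where $\mathbf K(k)$ and $\mathbf E(k)$ are the complete elliptic integrals of modulus $k$.
\end{theorem}

\begin{proof}
We first show that, apart from a set of area $O(\varepsilon^{3/2})$, all trapped points lie in a band $|L|\le C\varepsilon$.

By Eq.~\eqref{laz}, an orbit with small $y$ goes around the table in $O(1/y)$ steps, during which $y$ changes by $O(y^2)$. Its steps are shorter than the holes, so it escapes. This disposes of fixed neighborhoods of $\alpha=0$ and $\alpha=\pi$.

At $\varepsilon=0$ the map is $\theta'=\theta+2\alpha$. An orbit enters the interior of a hole unless $\alpha=\pi p/q$ with $q\le\pi/h$. By compactness, for small $\varepsilon$ all trapped points lie in arbitrarily small fixed neighborhoods of these finitely many resonances.

Fix such a resonance, with $p/q$ in lowest terms and $q\ge2$. The quantities $\theta'-\theta$ and $L'$ are analytic functions of $(L,\varepsilon\cos\theta,\varepsilon\sin\theta)$. So their terms of order $\varepsilon^j$ are trigonometric polynomials of degree at most $j$. Nonzero harmonics of order below $q$ are nonresonant, and removing them order by order preserves this degree property. After $q-1$ averaging steps we have coordinates $(\tilde\theta,\tilde L)=(\theta,L)+O(\varepsilon)$ in which
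\[
\tilde\theta'=\tilde\theta+\varpi(\tilde L)+O(\varepsilon^q),\qquad \tilde L'=\tilde L+O(\varepsilon^q).
\]
Here $\varpi=2\arccos\tilde L+O(\varepsilon)$ in $C^1$. No averaged term appears in the second equation, because it would move a circle $\tilde L=\mathrm{const}$ entirely to one side and change the area below it.

Suppose that $\Delta=|\varpi(\tilde L)-2\pi p/q|$ is small but exceeds a large multiple of $\varepsilon^{q/2}$. During $O(1/\Delta)$ steps the frequency changes by $O(\varepsilon^q/\Delta)\le\Delta/2$. Every $q$th collision therefore moves monotonically around the table in steps shorter than $h$, and the orbit escapes. So this resonance traps only points in a band of width $O(\varepsilon^{q/2})$, as claimed.

In the band with $q=2$ we use Eq.~\eqref{pend}. On a compact set of levels with $\mathcal E>\cos^2h$ and $\mathcal E\ne1$, the pendulum enters the interior of a hole in bounded time. The map follows it with error $O(\varepsilon)$ for $O(1/\varepsilon)$ steps, so these points escape. Conversely, (C) gives invariant curves arbitrarily close to any level $0<\mathcal E<\cos^2h$, and their interiors are trapped.

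The trapped area in the variables $(\theta,\ell)$ thus tends to the area of $\{\mathcal E<\cos^2h\}$, which is
\[
8\int_0^{\pi/2-h}\sqrt{\cos^2h-\sin^2s}\;ds=8\big[\mathbf E(\cos h)-\sin^2h\,\mathbf K(\cos h)\big].
\]
In this band the probability measure is $\varepsilon(1+O(\varepsilon))\,d\theta\,d\ell/(2\pi^2)$, and $\varepsilon\sim1/(4E)$.
\end{proof}

\section{Escape Time and Survival Probability}

We now turn to the particles that do escape. The slow ones will be found near rational frequencies $p/q$ for which $q$ equally spaced points can miss the holes.

Fix a map $F$ and a family of curves $K_a$ given by the KAM theorem, with $\varsigma$ and $\delta$ small. The constants in the next three lemmas depend on this family but not on $a$.

\begin{lemma}\label{chart}
Near each curve there are analytic coordinates $(\xi,y)$ in which the curve is $y=0$, the area is a constant times $(1+O(y))\,d\xi\,dy$, and $F$ reads
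\begin{equation}\label{nf}
\xi'=\xi+\omega+y+y^2f_1(\xi,y),\qquad y'=y+y^2f_2(\xi,y).
\end{equation}
The functions $f_j$ are holomorphic and uniformly bounded for $|\operatorname{Im}\xi|<3\sigma$ and $|y|<r_0$, with $\sigma,r_0>0$.
\end{lemma}

\begin{proof}
Write $K_a=(x_a,I_a)$. The change $x=x_a(\xi)$, $I=I_a(\xi)+y/x_a'(\xi)$ preserves area. It gives $\xi'=\xi+\omega+b(\xi)y+O(y^2)$ and $y'=y+O(y^2)$, where $b/\delta$ is close to $\Omega'(a)$. So the mean $\bar b$ is bounded away from zero. The Diophantine condition lets us solve $s(\xi+\omega)-s(\xi)=\bar b-b(\xi)$ on a narrower strip. Take $(\xi+s(\xi)y,\;\bar by)$ as the new coordinates.
\end{proof}

The second lemma shows that a nearby resonance behaves like a curve of periodic orbits, up to an exponentially small error.

\begin{lemma}\label{thin}
There are $c_0,r>0$ with the following property. Let $\nu=p/q$ be in lowest terms, with $q$ large, and suppose that $\mu=\nu-\omega$ satisfies $|\mu|\le c_0/q$. Then there are coordinates $(\varphi,\zeta)$, $|\zeta|\le r$, of the form
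\[
\xi=\varphi+w(\varphi),\qquad y=\mu+v(\varphi)+\varrho(\varphi)\zeta ,
\]
in which $F$ satisfies
\begin{equation}\label{res}
\varphi'=\varphi+\nu+b(\varphi,\zeta)\,\zeta,\qquad \tfrac12\le b\le2,\qquad |\zeta'-\zeta|\le C(e^{-\sigma q}+\zeta^2).
\end{equation}
Moreover $\|w\|_{C^2}\le Cq^2\mu^2$, $\|v\|_{C^2}\le Cq\mu^2$, $\|\varrho\|_{C^2}\le C$ and $\frac12\le\varrho\le2$.
\end{lemma}

\begin{proof}
On bounded $1$-periodic real-analytic functions in $|\operatorname{Im}\varphi|<2\sigma$, with the supremum norm, define
\[
\mathcal Df=f(\cdot+\nu)-f,\qquad \Pi f=\frac1q\sum_{j=0}^{q-1}f(\cdot+j\nu),\qquad \mathcal Rf=\frac1q\sum_{j=0}^{q-1}j\,f(\cdot+j\nu).
\]
These operators commute, and $\Pi$ projects onto the functions of period $1/q$. Also $\mathcal D\Pi=0$, $\mathcal{DR}=1-\Pi$, $\|\Pi\|=1$ and $\|\mathcal R\|\le q/2$.

For $\|v\|\le|\mu|/2$ and $\|w\|\le\sigma/2$, put $B_j=(\mu+v)^2f_j(\varphi+w,\mu+v)$. Define a map $(v,w)\mapsto(\tilde v,\tilde w)$ by
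\[
\tilde v=(1-\Pi)\mathcal RB_2-\Pi B_1,\qquad \tilde w=\mathcal R(\tilde v+B_1).
\]
Since $\|B_j\|\le C\mu^2$, we have $\|\tilde v\|\le Cq\mu^2$ and $\|\tilde w\|\le Cq^2\mu^2$. For small $c_0$ the ball is mapped into itself. By Cauchy's estimates, each $B_j$ is $C|\mu|$-Lipschitz for the norm $\|v\|+\|w\|/q$. The map is therefore $Cq|\mu|$-Lipschitz for that norm, and so it is a contraction.

At its fixed point $\Pi(v+B_1)=0$. Hence $\mathcal Dw=v+B_1$ and $\mathcal Dv=B_2-\lambda$, where $\lambda=\Pi B_2$. By Eq.~\eqref{nf}, the curve $\mathcal C(\varphi)=(\varphi+w,\mu+v)$ satisfies
\begin{equation}\label{trans}
F(\mathcal C(\varphi))=\mathcal C(\varphi+\nu)+(0,\lambda(\varphi)).
\end{equation}

Both $\mathcal C$ and $F(\mathcal C)$ are graphs on the same side of the invariant circle $y=0$, and they enclose equal areas with it. So $\lambda$ has a real zero. Now $\lambda$ has period $1/q$ and is bounded in the strip. Its only harmonics are those of order $jq$, with coefficients $O(e^{-4\pi\sigma q|j|})$. The real zero bounds the mean by the sum of the other coefficients. Thus $\lambda$ and $d\lambda/d\varphi$ are $O(e^{-\sigma q})$ on the real axis.

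Choose $\varrho$ so that the area density in $(\varphi,\zeta)$ is constant on $\zeta=0$, normalized so that $\varrho=1+O(c_0)$. On $\zeta=0$, Eq.~\eqref{trans} gives $\varphi'=\varphi+\nu$, and it shows that $\zeta'$ and $\partial_\varphi\zeta'$ are $O(e^{-\sigma q})$. By Eq.~\eqref{nf}, $\partial_\zeta\varphi'$ is close to $1$ for $|\zeta|\le r$. Area preservation then gives $\partial_\zeta\zeta'=1+O(e^{-\sigma q})$ on $\zeta=0$. The second derivatives are uniformly bounded, so Taylor's formula yields Eq.~\eqref{res}.
\end{proof}

Suppose that $e^{-\sigma q/2}\le\zeta_0\le r/2$. By Eq.~\eqref{res}, each step changes $\zeta$ by at most $C\zeta_0^2$ as long as $\zeta$ stays in $[\zeta_0/2,3\zeta_0/2]$. So there is $c_1>0$ such that, for $n\le c_1/\zeta_0$,
\begin{equation}\label{drift}
|\zeta_n-\zeta_0|\le\frac{\zeta_0}2,\qquad \varphi_n=\varphi_0+n\nu+t_n,\qquad \frac{\zeta_0}4\le t_{n+1}-t_n\le3\zeta_0,
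\end{equation}
with $t_0=0$. The orbit looks like a regular $q$-gon that turns slowly. We write $\tau_F$ for the number of iterations of $F$ needed to enter a given hole.

\begin{lemma}\label{slow}
Fix $k\ge1$, let $q$ be large, and let $0<\zeta_*\le r/2$. Suppose that the part of the hole in the strip $0\le\zeta\le2\zeta_*$ has two properties.
\begin{itemize}
\item[(i)] Its $\varphi$-projection lies in a union $\mathcal U$ of at most $k$ arcs, of total length at most $1/(4q)$.
\item[(ii)] It contains $J\times[0,2\zeta_*]$ for an arc $J$ of length at least $3q\zeta_*$.
\end{itemize}
Then for every $n$ with $1/(q\zeta_*)\le n\le e^{\sigma q/4}$, the band $e^{-\sigma q/2}\le\zeta\le\zeta_*$ contains a set of area at least $c/(qn)$ on which $n<\tau_F\le120kn$.
\end{lemma}

\begin{proof}
Take $\zeta_0$ in this band. For large $q$, Eq.~\eqref{drift} is valid up to time $5/(q\zeta_0)$.

Choose $j\in\{1,\dots,q\}$ so that $\varphi_0+j\nu$ lies behind $J$ by at most $1/q$. Along the times $j,j+q,j+2q,\dots$, the drift starts at no more than $3q\zeta_0\le|J|$, and it grows by no more than $|J|$ at each stage. It cannot jump over $J$, and it reaches $1/q$ by time $4/(q\zeta_0)+q$. Conditions (i) and (ii) give $q^2\zeta_0\le1/12$. Hence $\tau_F\le5/(q\zeta_0)$.

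The set $\mathcal U+[-1/(4kq),0]+q^{-1}\mathbb Z$ has measure at most $1/2$ in $\T$. If $\varphi_0$ is outside it, the orbit misses $\mathcal U$ as long as the drift is at most $1/(4kq)$. For these points $\tau_F>1/(12kq\zeta_0)$.

Now let $\zeta_0$ range over $[1/(24kqn),1/(12kqn)]$. This interval lies in the band when $q$ is large.
\end{proof}

For a small hole, about $h^{-2}$ resonances satisfy these conditions at once. Adding their contributions gives the scaling law.

\begin{theorem}\label{small}
\begin{itemize}
\item[(a)] At every energy, $P(n)\to1$ when $h\to0$ and $nh\to0$.
\item[(b)] For every $E>5/4$ there are $c,C>0$ such that, for all small $h$,
\begin{equation}\label{law}
P(n)-\Gamma\ \ge\ P(n)-P(240n)\ \ge\ \frac c{nh}\qquad\text{for}\quad \frac Ch\le n\le e^{c/h},
\end{equation}
and $\bar\tau\ge c/h^2$.
\item[(c)] Let $E>5/4$. Suppose that $P(\lfloor th^{-z}\rfloor)\to\Phi(t)$ for all $t>0$ along a sequence $h\to0$, where $\Phi$ is nonconstant and $\Phi(0^+)=1$. Then $z=1$, and $\Phi(t)-\Phi(\infty)\ge c/t$ for all large $t$.
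\end{itemize}
\end{theorem}

\begin{proof}
(a) The holes have area $O(h)$, so by invariance $\{\tau\le n\}$ has area $O((n+1)h)$. The initial distribution is absolutely continuous with respect to area.

(b) Use the family (A). Its frequencies form a set $\mathcal W\subset(0,1)$ of positive measure. Put $\vartheta=|\mathcal W|/4$.

By Dirichlet's theorem, for each $\omega\in\mathcal W$ and each large $Q$ there is a reduced fraction with $q\le Q$ and $|\omega-p/q|\le1/(qQ)$. The fractions with $q\le\vartheta Q$ account for a set of $\omega$ of measure at most $2\vartheta$. Each of the others accounts for measure at most $2/(\vartheta Q^2)$. So at least $\vartheta^2Q^2$ distinct fractions with $\vartheta Q<q\le Q$ lie within $1/(qQ)$ of $\mathcal W$. Lemma~\ref{thin} applies to each of them.

In the resulting coordinates, $\partial_\varphi\theta$ is bounded above and away from zero, and $\partial_\zeta\theta$ is bounded. Hence there is $C_2$ such that, in the strip $0\le\zeta\le h/C_2$, the holes project into two arcs of total length at most $C_2h$. They also contain the product of an arc of length $h/C_2$ with the full height of that strip. Take
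\[
Q=\lfloor1/(4C_2h)\rfloor,\qquad \zeta_*=c_2/Q^2,
\]
with $c_2\le c_1$ a small constant. Lemma~\ref{slow} applies with $k=2$. For $C/h\le n\le e^{c/h}$, each fraction provides a set of area at least $c/(Qn)$ on which $n<\tau\le240n$.

These sets are disjoint. Suppose a point belongs to those of $p/q$ and $p'/q'$. Equation~\eqref{drift} holds for $qq'\le Q^2\le c_1/\zeta_*$ steps. Over that time the lifted coordinate $x$ of Eq.~\eqref{laz} advances by $pq'+O(c_2)$, and also by $p'q+O(c_2)$. For small $c_2$ this forces $pq'=p'q$.

The total area is at least $cQ/n$, which proves Eq.~\eqref{law}. The range of $n$ contains at least $c/h$ disjoint intervals of the form $(n,240n]$. Each contributes at least $c/h$ to $\bar\tau$.

(c) If $z<1$, part (a) gives $\Phi\equiv1$. If $z>1$, part (b) shows that a fixed positive fraction has escaped by a time $O(1/h)$, so $\Phi(0^+)<1$. If $z=1$, part (b) gives $\Phi(t)-\Phi(240t)\ge c/t$ for large $t$.
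\end{proof}

The value $z=0.815$ at $E=1.3$ can thus only be an effective exponent over a finite range of holes, and Eq.~\eqref{fit} is not the limiting curve. Note also that the proof of (b) uses only Eq.~\eqref{laz}. Lazutkin's coordinates give the same form in every analytic billiard with positively curved boundary and no field \cite{Laz}. So (b) and (c) also hold for all those billiards with one or two small holes.

In Theorem~\ref{small} the algebraic regime is guaranteed only up to a finite time, because only finitely many resonances avoid the holes. An edge that is tangent to a KAM curve removes this limit: the neighboring resonances meet the hole in shorter and shorter arcs. We call a hole size $h$ \emph{sticky} at energy $E$ if $\bar\tau=\infty$ and, for every $\epsilon>0$,
\begin{equation}\label{tail}
P(n)-\Gamma\ \ge\ \frac1{n\,(\log n)^{1+\epsilon}}\qquad\text{for all large } n.
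\end{equation}

\begin{theorem}\label{fixed}
\begin{itemize}
\item[(a)] For all but finitely many $E>E_c$, the sticky hole sizes have Lebesgue density one at $h_*(E)$ from the left. In particular, they have positive measure.
\item[(b)] As $E\to\infty$, the measure of the set of $h\in(0,\pi/2)$ that are not sticky tends to zero.
\item[(c)] For every $h\in(0,\pi/2)$, $\bar\tau\to\infty$ as $E\to\infty$, with the value $\infty$ allowed.
\end{itemize}
\end{theorem}

\begin{proof}
We treat (a) and (b) together. For (a) we use the family (B) around the orbit of Theorem~\ref{islands}, and for (b) we use the family (C). Write $F=T^m$. The hole for $F$ consists of the points for which one of the collisions $0,\dots,m-1$ lies in a hole of the table. Thus $\tau\ge\tau_F$, and the two are finite together.

\emph{Step 1: most edges touch a KAM curve.} In the annulus, the hole for $F$ has the form $\{\min_{i\le k}d_i\le h\}$, where each $d_i$ is the distance from one of these collisions to a hole center. In case (B) we keep only the distances that equal $h_*$ on the periodic orbit, since the others stay above $h$. As $\delta\to0$,
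\[
d_i=h_*-\rho\,[D_i(x,I)+o(1)]\qquad\text{in } C^2 .
\]
In case (B), $\rho=\sqrt\delta$ and $D_i=A_i\sqrt I\cos2\pi(x-x_i)$. Here $A_i>0$, because $\theta\circ T^j$ has nonzero differential. In case (C), $\rho=1$, $h_*=\pi/2$ and $D_i=\pm(\theta-\pi/2)$. In both cases $D_i(\cdot,I)$ has a unique, nondegenerate maximum, at which $\partial_ID_i>0$. Let $D(I)$ be the largest of these maxima.

For $a\in\mathcal K$, the curve $K_a$ touches the hole of size
\[
h(a)=\min_{i,\xi}d_i(K_a(\xi))=h_*-\rho\,[D(a)+O(\varsigma)+o(1)] .
\]
The function $h(a)$ is $C\rho$-Lipschitz. Extend it linearly across the gaps of $\mathcal K$. The intermediate value theorem shows that $h(\mathcal K)$ covers the interval $h_*-\rho[D(I_1),D(I_2)]$, except for a set of measure at most $C\rho(\varsigma+o(1))$. Null subsets of $\mathcal K$ have null images.

In case (B), the intervals with $\delta=2^{-j}$ tile a left neighborhood of $h_*$. In case (C), the interval can be any compact subinterval of $(0,\pi/2)$. Since $\varsigma$ is arbitrary, (a) and (b) follow if $h(a)$ is sticky for almost every $a\in\mathcal K$.

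\emph{Step 2: the resonances near the tangency.} Fix $a$ and set $h=h(a)$. The curve touches the hole at no more than $k$ points $\xi_i$. Near each of them, in the coordinates of Lemma~\ref{chart},
\[
d_i-h=\beta_i(\xi-\xi_i)^2+\gamma_iy+O\big(|\xi-\xi_i|^3+|y|\,|\xi-\xi_i|+y^2\big),
\]
with $\beta_i>0$ and $\gamma_i\ne0$. Equation~\eqref{nf} keeps its form under $(\xi,y,\omega)\to(-\xi,-y,-\omega)$. So we may assume $\gamma_1<0$ at one contact point $\xi_1$. For small $\mu>0$, the part of the hole with $\mu/2\le y\le2\mu$ then lies in the arcs $|\xi-\xi_i|\le C\sqrt\mu$. It contains all points of that strip with $|\xi-\xi_1|\le c\sqrt\mu$.

Fix a small $\vartheta>0$. Call a reduced fraction \emph{good} if $0<\mu=p/q-\omega<\vartheta/q^2$. For a good fraction with large $q$, apply Lemma~\ref{thin} and take $\zeta_*=\mu/10$. The strip $0\le\zeta\le2\zeta_*$ lies in $\mu/2\le y\le2\mu$, and $|\xi-\varphi|\le C\mu\ll\sqrt\mu$. Conditions (i) and (ii) of Lemma~\ref{slow} become
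\[
Ck\sqrt\mu\le\frac1{4q},\qquad c\sqrt\mu\ge\frac{3q\mu}{10}.
\]
Both hold, because $q\sqrt\mu<\sqrt\vartheta$. The Diophantine condition gives $\mu\ge\gamma q^{-3}$. Consequently,
\begin{equation}\label{one}
\operatorname{area}\{0<y\le2\mu,\;\; n<\tau_F\le120kn\}\ \ge\ \frac c{qn}\qquad\text{for } Cq^2\le n\le e^{\sigma q/4}.
\end{equation}

\emph{Step 3: good fractions are plentiful.} A continued-fraction convergent $p_j/q_j$ of $\omega$ is good whenever $j$ is odd and the next partial quotient exceeds $1/\vartheta$. The Gauss map is mixing, so its square is ergodic. Hence, for almost every $\omega$, these indices have a positive density. By L\'evy's theorem, $j^{-1}\log q_j$ tends to a positive constant for almost every $\omega$ (see Ref.~\cite{EW} for these facts). So there is an infinite sequence of good denominators in which consecutive terms $q<\hat q$ satisfy $\hat q\le q^{1+o(1)}$. This holds for $\pm\omega(a)$, for almost every $a$.

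For large $n$, take the first $q$ in this sequence with $e^{\sigma q/4}\ge n$. Then $q\le(\log n)^{1+o(1)}$, so $Cq^2\le n$. Equation~\eqref{one} now gives Eq.~\eqref{tail}.

For each good $q$, the range in Eq.~\eqref{one} contains at least $cq$ disjoint intervals $(n,120kn]$. So the integral of $\tau$ over the escaping points of the strip $0<y\le2\mu$ is at least a constant independent of $q$. The areas of these strips tend to zero. This is impossible for an integrable function, and hence $\bar\tau=\infty$.

\emph{Proof of (c).} In Eq.~\eqref{pend}, take $|\theta-\pi/2|\le(\pi/2-h)/2$ and $2\le\ell\le R$. These orbits rotate, so they escape when $\varepsilon$ is small. They need at least $c/(\varepsilon\ell)$ collisions to do so, with $c$ independent of $R$. Their probability element is at least $c\,\varepsilon\,d\theta\,d\ell$. Hence $\liminf_{E\to\infty}\bar\tau\ge c\log(R/2)$ for every $R$.
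\end{proof}

For a sticky hole, the approach to the plateau is slower than every exponential, every stretched exponential, and every power $n^{-1-\epsilon}$. A simulation with a fixed cutoff always returns a finite mean. The decrease reported in Ref.~\cite{H} at high energy is a property of that truncated mean. By (c), the untruncated mean diverges in this limit.

\section{Conclusions}

We have derived the escape laws of the open gravitational billiard in its mixed regime. An explicit period-four orbit becomes stable at $E_c=(4+\sqrt{17})/8$. Together with the vertical orbit, it provides islands at all but finitely many higher energies. At high energy the trapped fraction falls as $1/E$, with an explicit coefficient.

The escaping fraction is bounded below by power laws produced by exponentially thin resonances. For $E>5/4$ and small holes, they single out $nh$ as the scaling variable, rule out an exponential master curve, and make the mean escape time at least of order $h^{-2}$. When a hole edge touches a typical KAM curve, infinitely many resonances take part. The tail is then at least $1/n$, up to a logarithmic factor, and the mean escape time is infinite.

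Several questions remain open. Our tail estimates are lower bounds, and other sticky regions may make the decay slower still. We have not shown that a master curve exists. The constants are not explicit, so the theorems do not decide whether a particular simulated pair $(E,h)$ is sticky or lies in the small-hole regime. Nor do we claim that islands are absent below $E_c$. Whether the billiard is hyperbolic at any energy is not settled here, and the basin entropy is not treated.

\end{document}
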